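\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\CF}{C_{\rm FB}}
\newcommand{\nr}{n_{\rm R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Low SNR Capacity of Noncoherent Fading Channels for All Spectra and All Peak Constraints,\\ and the Role of Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peak- and average-power limited communication over stationary Rayleigh fading is studied for channels with several antennas or with delay spread, when neither terminal knows the fading. Sethuraman, Wang, Hajek and Lapidoth found the low SNR asymptote of capacity assuming square-summable autocorrelations, a fixed peak-to-average ratio, no feedback and, for per-antenna constraints or delay spread, a separable fading law. Here capacity is characterized, up to a factor tending to one, whenever the average SNR tends to zero. The spectra are arbitrary, separability is not needed, and the peak SNR may vanish, stay fixed or diverge. The characterization reduces to a single-letter formula for sum constraints, for any two transmit antennas or taps, and for any number of them with similarly ordered spectra. That formula can fail for three antennas. The earlier asymptotes are also shown to hold with noiseless feedback. For single-antenna channels, the spectra for which feedback is useless at low SNR are identified exactly.
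\end{abstract}

\section{Introduction}

This paper concerns discrete-time Rayleigh fading channels whose fading is known to the terminals only through its law. We treat the four models of Sethuraman, Wang, Hajek and Lapidoth \cite{SWHL}: single-input single-output (SISO) channels, multiple-input multiple-output (MIMO) channels with sum power constraints, MIMO channels with individual power constraints, and channels with delay spread. The peak signal-to-noise ratio (SNR) is $\rho$ and the average SNR is at most $\rho/\beta$.

Building on \cite{SH06,LW06}, the paper \cite{SWHL} finds the limit of $C(\rho,\beta)/\rho^2$ as $\rho\downarrow0$ with $\beta$ fixed. It assumes square-summable autocorrelations, which excludes Clarke's model of mobile radio. For individual constraints and for delay spread it also assumes separability: the spectra of the different transmit antennas or taps must be proportional. We remove all three restrictions, and we allow arbitrary correlation between antennas. The only asymptotic requirement is $\rho/\beta\to0$. In general the answer is an optimization over one deterministic waveform. We solve this optimization at every SNR for two antennas or two taps, by means of a determinant inequality. We then strengthen the converses of \cite{SWHL} to allow feedback, and find the exact class of SISO spectra for which this is possible.

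Several other parts of the low SNR range have been studied. Sethuraman and Hajek \cite{SH05} adapted Verd\'u's divergence formula \cite{Verdu} to find the SISO capacity per unit energy, which governs the limit $\beta\to\infty$ at fixed $\rho$. Rates of phase shift keying (PSK) were obtained in \cite{SHN,ZL}. Zhang and Laneman \cite{ZL} found their faster than quadratic growth for continuous-time Clarke fading, and \cite{LW06} notes the linear growth caused by spectral lines. The SISO case of our result without feedback is a fairly direct synthesis of these ideas. Intermediate scalings of peak and average power were studied for block fading in \cite{ZTM}. Durisi et al.\ \cite{DSBS} treat doubly selective channels; under a peak constraint in time only, their infinite-bandwidth bounds meet for a special class of scattering functions. Schuster et al.\ \cite{SDBP} allow Kronecker correlation between antennas that share one scattering function.

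Feedback at low SNR has been studied for block fading in \cite{BZ,AH,HRS}, where the transmitter is switched on only if the estimated gain is large. Our feedback scheme uses the same threshold idea, as a small perturbation of an optimal scheme without feedback.

Section~\ref{sec:main} gives the models and results. Sections~\ref{sec:gen}--\ref{sec:fb} contain the proofs, with two technical lemmas deferred to the appendices.

\section{Channel Models and Main Results}\label{sec:main}

Logarithms are natural, PCN means proper complex normal, and $\|\cdot\|$ is the Euclidean or Frobenius norm. An integral without limits is over $[-\pi,\pi]$ with respect to $d\omega/2\pi$. We write $A\sim B$ for $A/B\to1$, and
\[
f(x)\triangleq x-\log(1+x),\qquad x\ge0 .
\]
This function is convex, $f(x)/x$ increases, $f(x)/x^2$ decreases, and $x^2/2-x^3/3\le f(x)\le x^2/2$.

\subsection{General channels}\label{sub:gen}

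\subsubsection{The Model}
The output at time $k$ is
\[
\mathbf Y_k=\sqrt\rho\,\mathbb H_k\mathbf x_k+\mathbf W_k .
\]
The noise vectors are IID standard PCN. Independently of them, $\{\mathbb H_k\}$ is a zero-mean, stationary, jointly PCN process of $\nr\times N$ matrices, not identically zero. Entry $(r,t)$ has autocorrelation $R_{r,t}$ and variance $g_{r,t}$. Its spectral measure is arbitrary, and $S_{r,t}$ denotes the density of the absolutely continuous part.

An input block $z$ of length $n$ determines $\mathbf x_1,\dots,\mathbf x_n$. Put $e_t(z)=\sum_k|x_k^{(t)}|^2$, and for a random block $Z$ put $a_t=\E e_t(Z)/n$. The average-power constraint is $\mathbf a\in\mathcal A(\beta)$, with $\beta\ge1$. There are three cases.
\begin{itemize}
\item \emph{Sum constraints:} $\mathbf x_k=\mathbf z_k$, $\|\mathbf z_k\|\le1$, and $\mathcal A(\beta)=\{\mathbf a\ge0:\sum_ta_t\le1/\beta\}$.
\item \emph{Individual constraints:} $\mathbf x_k=\mathbf z_k$, $|z_k^{(t)}|\le1$, and $\mathcal A(\beta)=[0,1/\beta]^N$.
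\item \emph{Delay spread:} the input is scalar, $|z_k|\le1$, and $x_k^{(t)}=z_{k-d_t}$ for distinct delays $d_t\in\{0,\dots,d\}$. We take $z_k=0$ unless $1\le k\le n-d$, so $\mathcal A(\beta)=\{(a,\dots,a):0\le a\le1/\beta\}$. The $N$ columns of $\mathbb H$, called taps, are independent processes.
\end{itemize}
In the first two cases we set $d=0$. The SISO channel has $\nr=N=1$, $d=0$ and unit fading variance. Let $e(z)=\sum_te_t(z)$ for sum constraints and $e(z)=\max_te_t(z)$ otherwise. A deterministic block that meets the peak constraint is \emph{admissible} if $e(z)\le n/\beta$.

Capacity is the information rate
\[
C(\rho,\beta)\triangleq\sup_n\,\sup_Z\,\frac1nI(Z;\mathbf Y_1^n),
\]
where $Z$ meets both constraints. This agrees with the definition in \cite{SWHL}: information is superadditive over independent blocks, and a uniform random shift of an IID block sequence enforces the average constraint at each time. See \cite{SH05} for the coding theorem. If the spectrum has lines, the fading is not ergodic and $C$ should be read only as an information rate.

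Let $K(z)$ be the covariance matrix of the stacked vector $(\mathbb H_k\mathbf x_k)_{k=1}^n$, with $\nr\times\nr$ blocks $K_{kl}$. Define
\[
\Sigma(z)=\frac1n\sum_kK_{kk},\qquad \ell(z)=\log\det(\Id+\rho K(z)),\qquad D_\rho(z)=\tr f(\rho K(z)).
\]
With $G\triangleq N\,\E\|\mathbb H_0\|^2$ we have $\tr K_{kk}\le G$ and $\tr K(z)\le Ge(z)$.

\subsubsection{Results}
Taking suprema over admissible blocks of all lengths, define
\begin{align}
V(\rho,\beta)&\triangleq\sup_z\Big\{\log\det(\Id+\rho\Sigma(z))-\tfrac1n\ell(z)\Big\}\label{eq:V}\\
&=\sup_z\Big\{\tfrac1nD_\rho(z)-\tr f(\rho\Sigma(z))\Big\}.\label{eq:V2}
\end{align}

\begin{proposition}[Asymptotic Capacity]\label{prop:main}
For every channel above, $C(\rho,\beta)\le V(\rho,\beta)$, and
\[
\lim_{P\downarrow0}\ \inf_{\substack{\rho>0,\ \beta\ge1\\ \rho/\beta\le P}}\ \frac{C(\rho,\beta)}{V(\rho,\beta)}=1 .
\]
\end{proposition}

\begin{proposition}[A Firm Lower Bound]\label{prop:firm}
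For all $\rho>0$, $\beta\ge1$ and integers $m>d$,
\[
C(\rho,\beta)\ge(1-d/m)^2\,V(\rho,\beta)-4mG^2\rho^2/\beta .
\]
\end{proposition}

\subsubsection{Discussion}
The objective in \eqref{eq:V} compares the entropy of a white Gaussian output with the entropy of the output produced by $z$, at equal average covariance. Thus, at low average SNR, capacity measures how far from white a single waveform can make the output. The limit is taken for a fixed fading law, and we do not claim uniformity over laws.

\subsection{Channels with independent fading processes}\label{sub:ind}

\subsubsection{The Model}
Assume now, as in \cite{SWHL}, that the entries of $\mathbb H$ are independent processes. The channel is \emph{separable} if $R_{r,t}=\alpha_tR_r$ for some $\alpha_t\ge0$ and autocorrelations $R_r$.

\begin{definition}
The spectra are \emph{similarly ordered} if, for each $r$, the vectors $(S_{r,1}(\omega),\dots,S_{r,N}(\omega))$, with $\omega$ outside a null set, are totally ordered coordinatewise.
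\end{definition}

Separable channels have this property. So do all channels whose spectra are even and nonincreasing in $|\omega|$. Examples are Gauss--Markov processes with different positive coefficients, and flat spectra with different bandwidths.

\subsubsection{Results}
For $A\subseteq\{1,\dots,N\}$ let
\begin{equation}\label{eq:J}
J_A\triangleq\min_{\theta_1,\dots,\theta_N}\sum_r\int\log\Big(1+\rho\sum_{t\in A}S_{r,t}(\omega-\theta_t)\Big).
\end{equation}
Put $L(\mathbf a)=\sum_ta_tJ_{\{t\}}$ for sum constraints, and $L(\mathbf a)=\int_0^1J_{\{t:\,a_t>u\}}\,du$ otherwise. Define
\begin{equation}\label{eq:U}
U(\rho,\beta)\triangleq\max_{\mathbf a\in\mathcal A(\beta)}\Big\{\sum_r\log\Big(1+\rho\sum_ta_tg_{r,t}\Big)-L(\mathbf a)\Big\}.
\end{equation}

\begin{proposition}[Asymptotic Capacity---Single-Letter Form]\label{prop:single}
We have $C\sim U$ as $\rho/\beta\to0$ in each of these cases:
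\begin{itemize}
\item[(a)] sum constraints, including the SISO channel;
\item[(b)] individual constraints or delay spread, with $N=2$;
\item[(c)] delay spread, with similarly ordered spectra;
\item[(d)] individual constraints, with similarly ordered spectra.
\end{itemize}
In cases (a)--(c), $C\le V=U$ for all $\rho$ and $\beta$. There is a channel with individual constraints and $N=3$ for which $C\sim U$ fails.
\end{proposition}

The same methods cover Clarke-type fading with a different angular power profile on each path, although such spectra need not be similarly ordered.

\begin{corollary}[Asymptotic Capacity---Clarke-Type Fading]\label{cor:clarke}
Consider individual constraints or delay spread, with any $N$. Let $0<\omega_D<\pi$, and let the spectral measures be absolutely continuous with
\[
S_{r,t}(\omega)=\frac{2\,b_{r,t}(\omega)}{\sqrt{\omega_D^2-\omega^2}}\,1\{|\omega|<\omega_D\}.
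\]
Suppose the $b_{r,t}\ge0$ are continuous on $[-\omega_D,\omega_D]$ and some $b_{r,t}(\pm\omega_D)$ is positive. Then, as $\rho\downarrow0$, uniformly in $\beta$,
\[
C(\rho,\beta)\sim\frac{\rho^2\log(1/\rho)}{\pi\omega_D\beta}\sum_r\sum_{\pm}\Big(\sum_tb_{r,t}(\pm\omega_D)\Big)^2 .
\]
\end{corollary}

\subsubsection{Discussion}
\begin{itemize}
\item \emph{SISO Channels:} Here $U=\max_{0\le a\le1/\beta}\{\log(1+a\rho)-a\int\log(1+\rho S)\}$ is the firm upper bound of \cite{SWHL}. It is therefore tight for every spectrum and along every path to zero average SNR. If $\lambda=\sum_\nu|R(\nu)|^2<\infty$ and $\beta$ is fixed, expanding $U$ recovers the coefficient $\frac12\max_a\{a\lambda-a^2\}$. The other three asymptotes of \cite{SWHL} follow in the same way from (a), (c) and (d).
\item \emph{Two Taps:} For one receive antenna and any two spectra,
\[
C\sim\max_{0\le a\le1/\beta}\ \max_\theta\Big\{\log\big(1+a\rho(g_1+g_2)\big)-a\int\log\big(1+\rho S_1(\omega)+\rho S_2(\omega-\theta)\big)\Big\}.
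\]
\item \emph{Optimal Waveforms:} Two antennas should send tones whose frequency offset makes the two Doppler spectra overlap as well as possible. On two taps a linear chirp creates the same offset.
\item \emph{Limits of the Formula:} For general spectra and $N\ge3$ we have only the variational expression \eqref{eq:V}.
\end{itemize}

\subsection{Channels with feedback}\label{sub:fb}

\subsubsection{The Model}
The entries of $\mathbb H$ remain independent. The time-$k$ input may now be a function of $\mathbf Y_1^{k-1}$ and of a message $M$ that is independent of fading and noise. Under the same power constraints let
\[
\CF(\rho,\beta)\triangleq\sup_n\,\sup\,\frac1nI(M;\mathbf Y_1^n)\ \ge\ C(\rho,\beta).
\]
Like $C$, this is an information rate. By Fano's inequality it bounds the rate of every reliable feedback code.

For a scalar fading process with variance $g>0$ and density $S$, put
\begin{equation}\label{eq:Delta}
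\Delta(\rho)\triangleq\rho g-\int\log(1+\rho S),\qquad \chi(\rho)\triangleq2-\frac{\rho\Delta'(\rho)}{\Delta(\rho)} .
\end{equation}

\begin{definition}
The process is \emph{nearly quadratic} if $\chi(\rho)\to0$ as $\rho\downarrow0$.
\end{definition}

If $g_{\rm s}$ is the mass of the singular part of the spectrum, then
\begin{equation}\label{eq:psi}
\Delta=\rho g_{\rm s}+\int f(\rho S),\qquad \chi\Delta=\rho g_{\rm s}+\int\psi(\rho S),\qquad \psi(u)\triangleq\int_0^u\frac{v^2\,dv}{(1+v)^2},
\end{equation}
and $\frac1{12}\min(u^3,u)\le\psi(u)\le\min(u^3,u)$. A nearly quadratic process therefore has $g_{\rm s}=0$. By dominated convergence, every process with square-summable autocorrelation is nearly quadratic. So is Clarke fading, for which $\chi\Delta=O(\rho^2)=o(\Delta)$.

\subsubsection{Results}

\begin{proposition}[Asymptotic Capacity---Feedback]\label{prop:fb}
Suppose that every nonzero fading process is nearly quadratic, and that the channel has sum constraints or is separable. Then $\CF\sim C$ as $\rho\downarrow0$, uniformly in $\beta\ge1$.
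\end{proposition}

In particular, all four asymptotes of \cite{SWHL} hold with feedback. The next proposition shows that none of the hypotheses can simply be dropped.

\begin{proposition}[When Feedback Helps]\label{prop:gain}\mbox{}
\begin{itemize}
\item[(a)] If the fading of a SISO channel is not nearly quadratic, then $\limsup_{\rho\downarrow0}\CF/C>1$ for every $\beta>1$. For $\beta=1$ the ratio tends to one.
\item[(b)] If the fading of a SISO channel is not IID, then $\liminf_{\beta\to\infty}\CF/C>1$ for every $\rho>0$.
\item[(c)] For individual constraints with $\nr=1$, $N=2$ and spectra $1+\cos\omega$ and $1+\cos2\omega$, we have $\liminf_{\rho\downarrow0}\liminf_{\beta\to\infty}\CF/C\ge1+\pi/20$.
\end{itemize}
\end{proposition}

\subsubsection{Discussion}
\begin{itemize}
\item \emph{An Exact Criterion:} On a SISO channel with fixed $\beta>1$, $\CF\sim C$ as $\rho\downarrow0$ if and only if the fading is nearly quadratic. For $S(\omega)\propto|\omega|^{-\alpha}$ with $0\le\alpha<1$, \eqref{eq:psi} shows that this means $\alpha\le1/2$.
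\item \emph{Capacity per Unit Energy:} By (b), any memory at all allows feedback to beat the peak-limited capacity per unit energy of \cite{SH05}. We do not determine the size of the gain when there is one.
\end{itemize}

\section{General Channels}\label{sec:gen}

We use two classical facts.
\begin{itemize}
\item By Fischer's inequality \cite{HJ}, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Hence $\ell$ is subadditive under concatenation of input blocks.
\item By Szeg\H{o}'s theorem \cite{GS}, the $n\times n$ covariance matrices $T_n$ of any stationary process satisfy $\frac1n\log\det(\Id+\rho T_n)\to\int\log(1+\rho S)$. Here $S$ is the density of the absolutely continuous part of the spectrum.
\end{itemize}
Let $P_0$ be the law of the noise. Since $D(P_{Y|z}\|P_0)=D_\rho(z)$,
\begin{equation}\label{eq:golden}
I(Z;Y)=\E D_\rho(Z)-D(P_Y\|P_0).
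\end{equation}
Let $\Delta_{r,t}$ be the function \eqref{eq:Delta} of entry $(r,t)$, equal to zero for a zero entry, and let $\Delta_*=\max_{r,t}\Delta_{r,t}$.

\begin{lemma}\label{lem:size}
There is $c>0$ such that $\Delta_*(\rho)\ge c\rho^2$ and $V(\rho,\beta)\ge c\Delta_*(\rho)/\beta$ for $\rho\le1$ and $\beta\ge1$. If some $R_{r,t}$ is not square-summable, then $\Delta_*(\rho)/\rho^2\to\infty$ as $\rho\downarrow0$.
\end{lemma}

\emph{Proof:} Jensen's inequality gives $\Delta_{r,t}\ge f(\rho g_{r,t})$, which is the first bound. Let $(r,t)$ attain $\Delta_*$. Send the constant $1$, from antenna $t$ alone in the MIMO cases, during a fraction $a\le1/\beta$ of a long block, and zero afterwards. A principal submatrix of $K(z)$ dominates the covariance matrix of entry $(r,t)$ over that stretch. By eigenvalue interlacing, Szeg\H{o}'s theorem and \eqref{eq:V2},
\[
V\ge a\Delta_*-(a\rho G)^2/2 .
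\]
Take $a=\delta/\beta$ with a small constant $\delta$. The last claim follows from \eqref{eq:psi}, monotone convergence and Parseval's identity. \done

\emph{Proof of Proposition \ref{prop:firm}:} Fix an admissible $z$ and write $K=K(z)$. Cut the time axis into intervals of length $m$. Multiply the input on each interval by an independent uniform sign, and discard the first $d$ outputs of each interval. The remaining outputs of an interval are $\pm\sqrt\rho\,\mathbf s$ plus noise, where the PCN vector $\mathbf s$ is the corresponding part of the noiseless response to $z$.

Given the fading, different intervals are independent. By convexity of divergence and Lemma~\ref{lem:div}(b), the last term of \eqref{eq:golden} is at most
\[
2\rho^2\sum\E\|\mathbf s\|^4\le4\rho^2\sum(\E\|\mathbf s\|^2)^2\le4\rho^2mG^2e(z),
\]
where the sums run over the intervals.

Let $\Pi$ be the projection onto the retained outputs. The first term of \eqref{eq:golden} is $\tr f(\rho\Pi K\Pi)=\tr f(\rho K^{1/2}\Pi K^{1/2})$, and the latter expression is convex in $\Pi$. The average of $\Pi$ over the $m$ placements of the intervals is $q\Id$, where $q=1-d/m$. For some placement this term is therefore at least $\tr f(q\rho K)\ge q^2D_\rho(z)$. Divide by $n$ and use \eqref{eq:V2}. \done

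\emph{Proof of Proposition \ref{prop:main}:} We begin with the upper bound. Since the Gaussian law maximizes entropy and $\log\det$ is concave,
\[
\tfrac1nI(Z;\mathbf Y_1^n)\le\log\det(\Id+\rho\,\E\Sigma(Z))-\tfrac1n\E\ell(Z).
\]
Concatenate $j$ independent draws of $Z$. Both $n\Sigma$ and $e_t$ are additive, and $\ell$ is subadditive. By the strong law of large numbers, almost every realization becomes admissible after $o(j)$ zeros are appended, and its objective in \eqref{eq:V} is at least the right side above minus $o(1)$. Hence $C\le V$.

Every sequence with $\rho/\beta\to0$ has a subsequence in one of the following three regimes. It suffices to prove $\liminf C/V\ge1$ in each.

\emph{Regime 1: $\rho\to\rho_0\in(0,\infty]$.} Let
\[
\kappa(\rho)=\sup_{z\ne0}\frac{D_\rho(z)}{\rho\,e(z)}\in(0,G],
\]
where $z$ is subject only to the peak constraint. Then $V\le\kappa(\rho)\rho/\beta$. The function $\kappa(\rho)$ is nondecreasing and $\kappa(\rho)/\rho$ is nonincreasing, so $\kappa$ extends continuously to $(0,\infty]$.

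Fix $\rho_1<\rho_0$ and $z\ne0$. Send $\sqrt{\rho_1/\rho}\,z$ with probability $p=n\rho/(\beta\rho_1e(z))\to0$, and zero otherwise. By \eqref{eq:golden} and Lemma~\ref{lem:div}(a), $C\ge\frac pn(D_{\rho_1}(z)-o(1))$. Thus $\liminf\beta C/\rho\ge\kappa(\rho_1)$. Let $\rho_1\uparrow\rho_0$.

\emph{Regime 2: $\rho\to0$, and some $R_{r,t}$ is not square-summable.} Lemma~\ref{lem:size} gives $\rho^2/\beta=o(V)$. Apply Proposition~\ref{prop:firm} and let $m\to\infty$.

\emph{Regime 3: $\rho\to0$, and every $R_{r,t}$ is square-summable.} A cross-spectral density is bounded by the geometric mean of the two spectral densities, so all cross-correlations are square-summable too. By Cauchy--Schwarz, $\|K_{kl}\|^2\le\gamma(k-l)\|\mathbf x_k\|^2$ for a summable sequence $\gamma$ depending only on the channel.

Fix $m$ and an admissible $z$, and extend $z$ with period $n$. Let $\tau$ be uniform on $\{1,\dots,n\}$ and let $\Theta$ be an independent uniform angle. Send $e^{ik\Theta}z_{\tau+k}$ for $1\le k\le m+d$, followed by $d$ zeros. This input meets both constraints. Keep the $m$ outputs with $d<k\le m+d$, and let $K'$ be their noiseless covariance given $(\tau,\Theta)$.

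The modulation multiplies block $(k,l)$ of this covariance by $e^{i(k-l)\Theta}$. For delay spread this uses the independence of the taps. Hence $\E K'$ is block diagonal with $m$ blocks equal to $\Sigma(z)$. Also
\[
\frac1m\E\|K'\|^2\ge\frac1n\sum_{k,l=1}^n\Big(1-\frac{|k-l|}m\Big)_+\|K_{kl}(z)\|^2\ge\frac1n\|K(z)\|^2-\frac{\epsilon_m}\beta ,
\]
where $\epsilon_m=N\sum_\nu\gamma(\nu)\min(1,|\nu|/m)$ tends to zero as $m\to\infty$.

The objective in \eqref{eq:V2} is at most $\frac{\rho^2}2(\frac1n\|K(z)\|^2-\|\Sigma(z)\|^2)+\frac13(\rho G/\beta)^3$. Applying Lemma~\ref{lem:div}(c) to $K'$ and taking the supremum over $z$, we get for small $\rho$
\[
C\ge\frac m{m+2d}\Big(V-\frac{\epsilon_m\rho^2+c_m\rho^3}\beta\Big),
\]
with $c_m$ independent of $\rho$ and $\beta$. By Lemma~\ref{lem:size}, $V\ge c^2\rho^2/\beta$. Let $\rho\to0$ and then $m\to\infty$. \done

\section{Channels with Independent Fading Processes}\label{sec:ind}

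Now $K(z)$ is the direct sum of the matrices
\[
K_r=\sum_tX_tT_{r,t}X_t^\dagger ,
\]
where $X_t=\operatorname{diag}(x_k^{(t)})$ and $T_{r,t}$ is the Toeplitz covariance matrix of entry $(r,t)$. In the two lemmas below $r$ is fixed and omitted.

\begin{lemma}[Two Inputs]\label{lem:two}
Let $N=2$ and $|x_k^{(t)}|\le1$. Put $\hat c(\theta)=\sum_k\overline{x_k^{(1)}}x_k^{(2)}e^{-ik\theta}$ and $e_{12}=\sum_k|x_k^{(1)}x_k^{(2)}|^2$. Then
\begin{align*}
\log\det(\Id+\rho K)\ge{}&\iint|\hat c(\omega-\omega')|^2\log\big(1+\rho S_1(\omega)+\rho S_2(\omega')\big)\\
&+\sum_{t=1}^2(e_t-e_{12})\int\log(1+\rho S_t).
\end{align*}
\end{lemma}

The proof lets one spectrum act from the left and the other from the right in a quadratic minimization. This device is familiar from work on trace inequalities \cite{PW}.

\emph{Proof:} Deleting the singular parts and truncating the densities decreases $K$. By monotone convergence we may therefore assume bounded densities and no singular parts. Work on $\ell^2(\mathbb Z)$, where $T_t$ is a bounded convolution operator and $X_t$ is extended by zero. Let $F_t=(\Id-X_tX_t^\dagger)^{1/2}$, $h(u)=u/(1+u)$ and $B=h(K)$.

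The matrix $B$ is Hermitian and finitely supported, and $B=(\Id-B)K(\Id-B)+B^2$. Therefore
\begin{equation}\label{eq:trB}
\tr B=\|T_1^{1/2}X_1^\dagger(\Id-B)\|^2+\|(\Id-B)X_2T_2^{1/2}\|^2+\|B\|^2 .
\end{equation}
Every Hilbert--Schmidt operator $Q$ satisfies
\[
\|Q\|^2=\|QX_2\|^2+\|QF_2\|^2=\|X_1^\dagger Q\|^2+\|F_1Q\|^2 .
\]
Apply the first splitting to the first term of \eqref{eq:trB}, the second splitting to the second term, and both to the third term. Drop $\|F_1BF_2\|^2$.

For finitely supported $Q$ let $\hat Q(\omega,\omega')=\sum_{k,l}Q_{kl}e^{-ik\omega+il\omega'}$. By Parseval's identity,
\[
\|T_1^{1/2}Q\|^2=\iint S_1(\omega)|\hat Q|^2,\qquad\|QT_2^{1/2}\|^2=\iint S_2(\omega')|\hat Q|^2 .
\]
The remaining terms thus form three integrals $\iint(\sigma|\hat E-\hat Q|^2+|\hat Q|^2)$, with
\[
\begin{array}{lll}
\sigma=S_1(\omega)+S_2(\omega'),\quad&E=X_1^\dagger X_2,\quad&Q=X_1^\dagger BX_2;\\
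\sigma=S_1(\omega),&E=X_1^\dagger F_2,&Q=X_1^\dagger BF_2;\\
\sigma=S_2(\omega'),&E=F_1X_2,&Q=F_1BX_2.
\end{array}
\]
Pointwise, $\sigma|\hat E-\hat Q|^2+|\hat Q|^2\ge h(\sigma)|\hat E|^2$. Each $E$ is diagonal, so $\hat E$ depends only on $\omega-\omega'$. In the first row $\hat E=\hat c(\omega-\omega')$. In the other rows $\|E\|^2$ equals $e_1-e_{12}$ and $e_2-e_{12}$. Hence
\[
\tr h(K)\ge\iint|\hat c(\omega-\omega')|^2h\big(S_1(\omega)+S_2(\omega')\big)+\sum_t(e_t-e_{12})\int h(S_t).
\]
Replace $S_t$ by $vS_t$ and integrate, using $\int_0^\rho h(vu)\,dv/v=\log(1+\rho u)$. \done

Part (a) of the next lemma is a determinant version of the noise-splitting bound in \cite{SWHL}. Part (b) is in the spirit of Ky Fan's eigenvalue inequality \cite{HJ}.

\begin{lemma}\label{lem:clip}
(a) If $w_t>0$ and $\sum_tw_t|x_k^{(t)}|^2\le1$ for all $k$, then
\[
\log\det(\Id+\rho K)\ge\sum_te_tw_t\int\log(1+\rho S_t/w_t).
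\]
(b) If $|x_k^{(t)}|\le1$ and the spectra are similarly ordered, then
\[
\tr f(\rho K)\le\Big(\max_te_t\Big)\Big[\rho\sum_tg_t-\int\log\Big(1+\rho\sum_tS_t\Big)\Big].
\]
\end{lemma}

\emph{Proof:} Suppose $y_t\ge0$ and $\sum_ty_t|x_k^{(t)}|^2\le y$ for all $k$. Replacing each spectral measure by the density $\min(S_t,y_t)$ gives a matrix dominated by both $K$ and $y\Id$. Comparing ordered eigenvalues,
\begin{equation}\label{eq:clip}
\tr\min(K,y)\ge\sum_te_t\int\min(S_t,y_t).
\end{equation}
The measure $\mu(dy)=\rho^2(1+\rho y)^{-2}dy$ on $(0,\infty)$ has mass $\rho$, and $\int_0^\infty\min(u,y)\,\mu(dy)=\log(1+\rho u)$. Taking $y_t=w_ty$ and integrating proves (a).

For (b), fix $y$. Let $l_t$ be the supremum of $S_t$ on $\{\sum_sS_s\le y\}$ and $u_t$ its infimum on the complement, with the values $0$ and $\infty$ for empty sets. Total ordering gives $l_t\le u_t$ and $\sum_tl_t\le y\le\sum_tu_t$. Choose $y_t\in[l_t,u_t]$ with sum $y$. Then $\sum_t\min(S_t,y_t)=\min(\sum_tS_t,y)$. By \eqref{eq:clip},
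\[
\tr\big(K-\min(K,y)\big)\le\sum_te_t\Big[g_t-\int\min(S_t,y_t)\Big]\le\Big(\max_te_t\Big)\Big[\sum_tg_t-\int\min\Big(\sum_tS_t,y\Big)\Big],
\]
because each bracket in the middle is nonnegative. Integrate against $\mu$. \done

We also need a quadratic bound. For absolutely continuous spectra and $|x_k^{(t)}|\le1$, with $\hat c$ formed from inputs $s$ and $t$, direct expansion gives
\begin{align}
\tr(X_sT_sX_s^\dagger X_tT_tX_t^\dagger)&=\iint|\hat c(\omega-\omega')|^2S_s(\omega)S_t(\omega')\nonumber\\
&\le\min(e_s,e_t)\,\sup_\theta\int S_s(\omega)S_t(\omega-\theta).\label{eq:pair}
\end{align}

\emph{Proof of Proposition \ref{prop:single}:} By Proposition~\ref{prop:main} it suffices to compare $V$ with $U$.

\emph{Upper bounds in (a)--(c).} For a block $z$, let $a_t=e_t/n$. We show that $\ell(z)\ge nL(\mathbf a)$, which gives $V\le U$. In case (a) this is Lemma~\ref{lem:clip}(a) with $w_t=1$. In case (c) all $e_t$ are equal, and it follows from Lemma~\ref{lem:clip}(b). In case (b), sum Lemma~\ref{lem:two} over $r$. Since $\hat c$ does not depend on $r$ and $\int|\hat c|^2=e_{12}$,
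\[
\ell(z)\ge e_1J_{\{1\}}+e_2J_{\{2\}}-e_{12}\big(J_{\{1\}}+J_{\{2\}}-J_{\{1,2\}}\big).
\]
The bracket is nonnegative and $e_{12}\le\min(e_1,e_2)$, so the right side is at least $nL(\mathbf a)$.

\emph{Lower bounds.} Let the antennas in a set $A$ send the tones $e^{ik\theta_t}$ that attain \eqref{eq:J}. By Szeg\H{o}'s theorem, $\ell$ per symbol tends to $J_A$. For sum constraints use $A=\{t\}$ during a fraction $a_t$ of a long block. For individual constraints use $A=\{t:a_t>u\}$ at relative time $u\in[0,1]$. Subadditivity of $\ell$ gives $V\ge U$.

For two taps, send $z_k=e^{i\phi k^2}$ during a fraction $a$ of the block. Away from the ends of this stretch,
\[
x_k^{(t)}=z_k\,e^{i\phi d_t^2}\,e^{-2i\phi d_tk}.
\]
The first two factors do not affect the determinant, so the taps carry tones at frequencies $-2\phi d_t$. Their difference can be chosen freely, and the ends contribute $O(1)$ to $\ell$. Thus $V\ge U$.

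In case (c), Lemma~\ref{lem:clip}(b) applied to long tones shows that $\theta_t=0$ attains \eqref{eq:J}. A constant input then gives $V\ge U$.

\emph{Upper bound in (d).} Lemma~\ref{lem:clip}(b), compared with the choice $a_t=1/\beta$ in \eqref{eq:U}, gives $V\le U+(\rho G/\beta)^2/2$. The last term is $o(V)$ in Regime~1, where $V$ is of order $\rho/\beta$, and also in Regime~2.

In Regime~3, the level sets of $S_{r,s}$ and $S_{r,t}$ are nested, so the supremum in \eqref{eq:pair} is attained at $\theta=0$. Hence
\[
\frac1nD_\rho(z)\le\frac{\rho^2}2\sum_{r,s,t}\min(a_s,a_t)\int S_{r,s}S_{r,t}
=\int_0^{1/\beta}\bigg[\frac{\rho^2}2\sum_r\int\Big(\sum_{t:\,a_t>u}S_{r,t}\Big)^2\bigg]du .
\]
For each of the finitely many sets $A=\{t:a_t>u\}$, the bracket equals
\[
\sum_r\int f\Big(\rho\sum_{t\in A}S_{r,t}\Big)+o(\rho^2)\le\rho\sum_r\sum_{t\in A}g_{r,t}-J_A+o(\rho^2).
\]
So $V\le U+o(\rho^2/\beta)=U+o(V)$, by Lemma~\ref{lem:size}.

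\emph{Three antennas.} Take $\nr=N=3$, with indices modulo $3$. Let receive antenna $r$ hear only transmit antennas $r$ and $r+1$, with spectra $1\pm\frac12\cos\omega+\frac12\cos2\omega$ respectively. For tones with differences $\phi_r=\theta_{r+1}-\theta_r$, the limit of $\|K\|^2$ per symbol is
\[
\tfrac{27}2+\tfrac14\sum_r(\cos2\phi_r-\cos\phi_r).
\]
From $|\sum_te^{i\theta_t}|^2\ge0$ we get $\sum_r\cos\phi_r\ge-\frac32$, and equality forces $\cos2\phi_r=-\frac12$. The maximum $\Lambda$ over tones is therefore strictly less than $117/8$. Also $U\le\Lambda\rho^2/(2\beta)$.

Now let $x_k^{(t)}$ be $1$ for even $k$ and $e^{2\pi it/3}$ for odd $k$. The relative phases are $\pm2\pi/3$ at lag one and $0$ at lag two, so $\|K\|^2$ per symbol tends to $117/8$. Padding a long stretch of this waveform with zeros gives $\liminf2\beta V/\rho^2\ge117/8$ as $\rho\to0$ and $\beta\to\infty$. Hence $\liminf C/U>1$ in that limit. \done

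\emph{Proof of Corollary \ref{cor:clarke}:} Let $S'_{r,t}$ be $S_{r,t}$ restricted to $|\omega|<\omega_D-\rho^2$, and let $K'$ be the corresponding covariance. The removed spectral mass is $O(\rho)$. By monotonicity of the determinant,
\[
D_\rho(z)\le\tfrac{\rho^2}2\|K'\|^2+O(\rho^2)\,e(z).
\]
Split each $S'_{r,t}$ into its halves on $\omega>0$ and $\omega<0$. Their squares have integrals
\[
\Big(\frac{2\,b_{r,t}(\pm\omega_D)^2}{\pi\omega_D}+o(1)\Big)\log\frac1\rho .
\]
In \eqref{eq:pair}, bound the product of two halves of equal sign by Cauchy--Schwarz. Halves of opposite sign contribute $O(1)$ uniformly in $\theta$, because $\int_u^v[(\omega-u)(v-\omega)]^{-1/2}d\omega=\pi$ for all $u<v$. This gives the stated upper asymptote for $V$.

A constant input during a fraction $1/\beta$ of the time gives
\[
V\ge\frac1\beta\sum_r\int f\Big(\rho\sum_tS'_{r,t}\Big)-O(\rho^2/\beta).
\]
Since $\int(S'_{r,t})^3=O(1/\rho)$, the bound $f(u)\ge u^2/2-u^3/3$ yields the same asymptote. Apply Proposition~\ref{prop:main}. \done

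\section{Channels with Feedback}\label{sec:fb}

Let $\cF_k$ be generated by $M$ and $\mathbf Y_1^k$. Given $\cF_{k-1}$, the vectors $\mathbf x_1,\dots,\mathbf x_k$ are known, and the likelihood of the fading is proportional to $\exp(-\sum_{l<k}\|\mathbf Y_l-\sqrt\rho\,\mathbb H_l\mathbf x_l\|^2)$. The conditional law of the fading is thus the same Gaussian law as if the realized inputs had been fixed in advance. In particular, the rows of $\mathbb H$ are conditionally independent.

For receive antenna $r$ let $s_k=\sum_tH_k^{(r,t)}x_k^{(t)}$. Let $\hat s_k$ and $v_k$ be its mean and variance given $\cF_{k-1}$. On every sample path,
\begin{equation}\label{eq:innov}
v_k\le\sum_tg_{r,t}|x_k^{(t)}|^2,\qquad\sum_k\log(1+\rho v_k)=\log\det(\Id+\rho K_r).
\end{equation}
The next lemma, proved in Appendix~\ref{app:pred}, limits what the transmitter can gain by choosing its power in the light of the prediction.

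\begin{lemma}\label{lem:pred}
Let entry $(r,t)$ be nearly quadratic. Then $\E[H_k^{(r,t)}\mid\cF_{k-1}]=\hat H'_k+\hat H''_k$, where
\begin{align*}
\frac\rho n\sum_k\E|\hat H'_k|^2&\le a_t\Big(\Delta_{r,t}-\tfrac12\rho^2g_{r,t}^2+o(\Delta_{r,t})\Big),\\
\frac\rho n\sum_k\E|x_k^{(t)}\hat H''_k|^2&\le a_t\,o(\Delta_{r,t}).
\end{align*}
The $o(\cdot)$ terms, as $\rho\downarrow0$, do not depend on $n$, $\beta$ or the encoder.
\end{lemma}

\emph{Proof of Proposition \ref{prop:fb}:} For sum constraints put $w_t=1$. For a separable channel, ignore inputs with $\alpha_t=0$, scale the $R_r$ so that $\sum_t\alpha_t=1$, and put $w_t=\alpha_t$. In both cases $\sum_tw_t|x_k^{(t)}|^2\le1$.

For each $r$ let $P=\frac1n\sum_k\E|s_k|^2$. By the chain rule and the Gaussian bound on output entropy, $\frac1nI(M;\mathbf Y_1^n)$ is at most the sum over $r$ of
\begin{equation}\label{eq:fbup}
\log(1+\rho P)-\frac1n\sum_k\E\log(1+\rho v_k)=\frac\rho n\sum_k\E|\hat s_k|^2+\frac1n\sum_k\E f(\rho v_k)-f(\rho P).
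\end{equation}
We bound the three terms on the right in turn.

For any numbers $u_t$ we have $|\sum_tx_k^{(t)}u_t|^2\le\sum_t|u_t|^2/w_t$. Apply this to the parts $\hat H'$ in Lemma~\ref{lem:pred}, and add the parts $\hat H''$ by Minkowski's inequality. Since $a_t\le1/\beta$, the first term is at most
\[
\sum_t\frac{a_t}{w_t}\Big(\Delta_{r,t}-\tfrac12\rho^2g_{r,t}^2\Big)+o(\Delta_*/\beta).
\]
By \eqref{eq:innov} and Cauchy--Schwarz, $v_k^2\le\sum_tg_{r,t}^2|x_k^{(t)}|^2/w_t$. The second term is therefore at most $\frac12\rho^2\sum_ta_tg_{r,t}^2/w_t$.

For the third term, the spectra have no singular parts, so \eqref{eq:innov} and Lemma~\ref{lem:clip}(a) give
\[
\rho P\ge\tfrac1n\E\log\det(\Id+\rho K_r)\ge(1-o(1))\,\rho\sum_ta_tg_{r,t}.
\]
Combining the three bounds,
\begin{equation}\label{eq:fbfinal}
\tfrac1nI(M;\mathbf Y_1^n)\le\sum_r\Big[\sum_t\frac{a_t\Delta_{r,t}}{w_t}-f\Big(\rho\sum_ta_tg_{r,t}\Big)\Big]+o(\Delta_*/\beta).
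\end{equation}

For sum constraints the main term is the objective in \eqref{eq:U}, so it is at most $V$. In the separable case let $\Delta_r$ belong to $R_r$. From \eqref{eq:Delta}, for $0<\alpha\le1$,
\begin{equation}\label{eq:slow}
\Delta(\alpha\rho)=\alpha^2\Delta(\rho)\exp\Big(\int_{\alpha\rho}^\rho\chi(u)\,\frac{du}u\Big).
\end{equation}
Thus $\Delta_{r,t}(\rho)=\Delta_r(\alpha_t\rho)=(1+o(1))\alpha_t^2\Delta_r(\rho)$. With $a=\sum_t\alpha_ta_t\le1/\beta$, the main term of \eqref{eq:fbfinal} becomes $\sum_r[a\Delta_r-f(\rho aR_r(0))]$, up to $o(\Delta_*/\beta)$. This is the limiting objective in \eqref{eq:V2} for an all-ones input sent during a fraction $a$ of the block, so it too is at most $V$.

Hence $\CF\le V+o(\Delta_*/\beta)=(1+o(1))V$, by Lemma~\ref{lem:size}. Proposition~\ref{prop:main} completes the proof. \done

We turn to Proposition~\ref{prop:gain}. For $\nr=1$ and a feedback scheme of length $n$, let $\mathcal D_n=\E D(P_{Y|M}\|P_0)$. Then $I(M;Y)=\mathcal D_n-D(P_Y\|P_0)$, and by \eqref{eq:innov}
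\begin{equation}\label{eq:Dn}
\mathcal D_n=\sum_k\E\big[\rho|\hat s_k|^2+f(\rho v_k)\big]=\rho\sum_k\E|s_k|^2-\E\ell(Z).
\end{equation}

For the SISO channel define
\[
I_1=\int\log(1+\rho S),\qquad I_2=-\log\int\frac1{1+\rho S},\qquad\eta=\frac{1+\rho-e^{I_1}}\rho,\qquad\Gamma=\rho\eta-I_1+I_2 .
\]
Let $\tilde Y_k=\sqrt\rho H_k+W_k$. By Szeg\H{o}'s theorem its one-step prediction error is $e^{I_1}$. So $\eta$ is the variance of the best predictor of $H_k$ from the infinite past of $\tilde Y$. Note that $\rho\eta\le\rho-I_1=\Delta$.

The conditional variance of $\tilde Y_k$ given any finite set of other samples is at least $e^{I_2}$. This is Kolmogorov's interpolation bound. It follows from $1\le\int|p|^2(1+\rho S)\cdot\int(1+\rho S)^{-1}$, valid for trigonometric polynomials $p$ with constant term one.

\begin{lemma}\label{lem:scheme}
For $0<\epsilon<1$ there are SISO feedback schemes of every length $n$ with $\E|Z_k|^2=1-\epsilon^2$, $D(P_Y\|P_0)\le4n\rho^2$, and
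\[
\liminf_{n\to\infty}\frac{\mathcal D_n}n\ge(1-\epsilon^2)\Delta+\epsilon^2\big[\Gamma-(2+\rho)\epsilon\Delta\big].
\]
\end{lemma}

\emph{Proof:} The message contains independent uniform signs $\Phi_k$, and it marks each time independently with probability $\epsilon$. At an unmarked time send $\Phi_k$.

At a marked time, form the conditional mean of $H_k$ given the marks and the values $\Phi_lY_l$ at earlier unmarked times. These values have the joint law of the $\tilde Y_l$. Given the marks, the estimate is PCN with some variance $\eta_k$. Stay silent if its squared modulus is below its $\epsilon$-quantile, and send $\Phi_k$ otherwise. If $\eta_k=0$, decide instead by a coin of bias $\epsilon$ included in the message.

Each time is silent with probability $\epsilon^2$. A unit exponential variable conditioned to lie below its $\epsilon$-quantile has mean at most $\epsilon$. Hence
\[
\E\big[|H_k|^2\,\big|\,Z_k=0\big]\le1-(1-\epsilon)\,\E\eta_k .
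\]

To bound $\E\eta_k$, let $\sum_lc_l\tilde Y_l$ be the best predictor of $H_k$ from $\tilde Y_1^{k-1}$. Its variance $\eta_k^0$ tends to $\eta$, and $\sum_l|c_l|^2\le\eta_k^0$ because of the noise. Using the same coefficients with the marked samples erased gives
\[
\E\eta_k\ge2(1-\epsilon)\eta_k^0-(1-\epsilon)^2\eta_k^0-\epsilon(1-\epsilon)(1+\rho)\sum_l|c_l|^2\ge(1-\epsilon)(1-\epsilon\rho)\eta_k^0 .
\]
It follows that
\[
\liminf_{k\to\infty}\E|s_k|^2\ge1-\epsilon^2\big(1-\eta+(2+\rho)\epsilon\eta\big).
\]

Next, $\ell(Z)$ is the log-determinant of the covariance matrix of $\tilde Y_1^n$ with the rows and columns of the silent times deleted. Each deletion lowers it by at least $I_2$. So $\limsup\frac1n\E\ell(Z)\le I_1-\epsilon^2I_2$. Substituting in \eqref{eq:Dn} and using $\rho\eta\le\Delta$ gives the bound on $\mathcal D_n$.

Finally, $(\Phi_k,W_k)$ is independent of $(Y_1^{k-1},H_k,|Z_k|)$. The chain rule, convexity and Lemma~\ref{lem:div}(b) give $D(P_Y\|P_0)\le2n\rho^2\E|H_0|^4=4n\rho^2$. \done

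\emph{Proof of Proposition \ref{prop:gain}:} For the SISO channel, $C\le U\le\Delta/\beta$.

(a) The autocorrelation is not square-summable, so $\rho^2=o(\Delta)$. We have $\rho\eta=\Delta-O(\rho^2)$ and $I_2=-\log(1-\rho I_1')\ge\rho I_1'$. Since $I_1-\rho I_1'=\rho\Delta'-\Delta$,
\[
\Gamma\ge\chi\Delta-O(\rho^2).
\]
As $\chi\ge0$ does not tend to zero, there are $\delta>0$ and a sequence $\rho\to0$ along which $\chi\ge\delta$. Given $\beta>1$, fix $0<\epsilon\le\delta/6$ with $\beta(1-\epsilon^2)\ge1$. Pad the scheme of Lemma~\ref{lem:scheme} with zeros to length $\lceil n\beta(1-\epsilon^2)\rceil$ and let $n\to\infty$. Along the sequence,
\[
\CF\ge\big(1+\tfrac12\epsilon^2\delta-o(1)\big)\Delta/\beta .
\]

For $\beta=1$, inputs of modulus below one give degraded observations of the fading, so $\E|\hat s_k|^2\le\eta$. By \eqref{eq:Dn}, $\CF\le\Delta+\rho^2/2$. On the other hand $C\sim U\ge\Delta-\rho^2/2$.

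(b) We first show that $\Gamma>0$. Put $u=\log(1+\rho S)-I_1$, so that $\int u=0$ and $u\ge-I_1$. Then
\[
\rho\eta=\rho g_{\rm s}+e^{I_1}\int(e^u-1-u),\qquad I_1-I_2=\log\int e^{-u}\le\int(e^{-u}-1+u).
\]
The last inequality is strict unless $u=0$ almost everywhere. Moreover,
\[
e^{-u}-1+u\le e^{I_1}(e^u-1-u).
\]
This is clear for $u\ge0$. For $u=-v<0$ it follows from $v\le I_1$ and $e^v-1-v\le e^v(e^{-v}-1+v)$, which holds term by term in the power series. So $\Gamma>0$ unless $g_{\rm s}=0$ and $S$ is constant, that is, unless the fading is IID.

By Lemma~\ref{lem:scheme} we can thus fix $\epsilon$ and $n$ with $\mathcal D_n>n(1-\epsilon^2)\Delta$. Use this scheme with probability $1/(\beta(1-\epsilon^2))$, and stay silent otherwise. Lemma~\ref{lem:div}(a) gives
\[
\liminf_{\beta\to\infty}\beta\CF\ge\frac{\mathcal D_n}{n(1-\epsilon^2)}>\Delta .
\]

(c) For every $\theta$, $\int(S_1(\omega)+S_2(\omega-\theta))^2=5$. Hence $C\le U\le5\rho^2/(2\beta)$.

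With feedback, let $\hat H_k^{(t)}=\E[H_k^{(t)}\mid\cF_{k-1}]$, and choose inputs of modulus one with $x_k^{(t)}\hat H_k^{(t)}\ge0$. Then $\hat s_k=|\hat H_k^{(1)}|+|\hat H_k^{(2)}|$. Process $t$ has correlation $1/2$ at lag $t$ and none at other positive lags. For fixed $k\ge3$ and $\rho\to0$, the linear estimation formula therefore gives, on every sample path, $|\hat H_k^{(t)}|/\sqrt\rho\to|W_{k-t}|/2$ and $v_k\to2$. By Fatou's lemma and \eqref{eq:Dn},
\[
\liminf_{\rho\downarrow0}\frac{\mathcal D_n}{\rho^2}\ge(n-2)\Big(\tfrac14\E(|W_1|+|W_2|)^2+2\Big)=(n-2)\Big(\frac52+\frac\pi8\Big).
\]
Use this block with probability $1/\beta$, apply Lemma~\ref{lem:div}(a), and let $n\to\infty$. \done

\appendices

\section{Three Divergence Estimates}

Part (a) of the next lemma is from \cite{Verdu}. Part (c) is a one-sided form of the second-order expansion of \cite{PV}, with an error term that is uniform over input laws.

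\begin{lemma}\label{lem:div}
Let $P_0$ be the law of a standard PCN vector $\mathbf W$.
\begin{itemize}
\item[(a)] If $D(P_1\|P_0)<\infty$, then $D((1-p)P_0+pP_1\|P_0)=o(p)$ as $p\downarrow0$.
\item[(b)] For a fixed vector $\mathbf s$ and an independent uniform sign $\Phi$, $D(P_{\Phi\mathbf s+\mathbf W}\|P_0)\le2\|\mathbf s\|^4$.
\item[(c)] Let $K\ge0$ be a random matrix with $\tr K\le b$. Given $K$, let $Y$ be zero-mean PCN with covariance $\Id+\rho K$. For $\rho\le1/(6b)$,
\[
I(K;Y)\ge\tfrac{\rho^2}2\big(\E\|K\|^2-\|\E K\|^2\big)-c\rho^3\,\E\tr K,
\]
where $c$ depends only on $b$ and the dimension.
\end{itemize}
\end{lemma}

\emph{Proof:} Let $\varphi(u)=(1+u)\log(1+u)-u$, so that $D(P\|P_0)=\E_0\varphi(dP/dP_0-1)$.

(a) By convexity, $\varphi(pu)/p$ decreases to zero as $p\downarrow0$ and is at most $\varphi(u)$. Use dominated convergence.

(b) The likelihood ratio has second moment $\cosh(2\|\mathbf s\|^2)$ under $P_0$. The divergence is at most the logarithm of this, and $\log\cosh u\le u^2/2$.

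(c) The conditional likelihood ratio is
\[
L_K(y)=\frac{\exp\big(y^\dagger\rho K(\Id+\rho K)^{-1}y\big)}{\det(\Id+\rho K)} .
\]
By Taylor's theorem it differs from $1+\rho(y^\dagger Ky-\tr K)$ by at most a constant times $(\rho\tr K)^2(1+\|y\|^4)e^{\|y\|^2/6}$. This bound has norm $O(\rho^2\tr K)$ in $L^3(P_0)$.

Put $\bar b=\E\tr K$. Averaging over $K$ gives $dP_Y/dP_0-1=u_1+u_2$, where
\[
\|u_1\|_{L^2}=\rho\|\E K\|,\qquad\|u_1\|_{L^3}=O(\rho\bar b),\qquad\|u_2\|_{L^3}=O(\rho^2\bar b).
\]
Since $\varphi(u)\le(u^2+|u|^3)/2$ for $u\ge-1$, we get $D(P_Y\|P_0)\le\frac{\rho^2}2\|\E K\|^2+O(\rho^3\bar b)$. Also $\E\tr f(\rho K)\ge\frac{\rho^2}2\E\|K\|^2-\rho^3b^2\bar b/3$. Subtract, as in \eqref{eq:golden}. \done

\section{Proof of Lemma \ref{lem:pred}}\label{app:pred}

We omit the indices $r$ and $t$. The spectrum has no singular part, so ideal filtering gives $H=\sum_{j\ge0}H^{[j]}$, with independent components whose densities are
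\[
S_0=S\,1\{\rho S\le1\},\qquad S_j=S\,1\{2^{j-1}<\rho S\le2^j\},\quad j\ge1 .
\]
Let $R_j$ and $g_j$ be their autocorrelations and variances. Put $\hat H_k^{[j]}=\E[H_k^{[j]}\mid\cF_{k-1}]$, $\hat H'_k=\hat H_k^{[0]}$ and $\hat H''_k=\sum_{j\ge1}\hat H_k^{[j]}$.

\emph{Second moments.} For fixed inputs, the past outputs have covariance at least $\Id$. Observing them therefore reduces the variance of $H_k^{[j]}$ by at most $\rho\sum_{l<k}|R_j(k-l)|^2|x_l|^2$. The mean of this reduction is $\E|\hat H_k^{[j]}|^2$. Summing over $k$,
\begin{equation}\label{eq:second}
\frac1n\sum_k\E|\hat H_k^{[j]}|^2\le a\rho\sum_{\nu\ge1}|R_j(\nu)|^2=\frac{a\rho}2\Big(\int S_j^2-g_j^2\Big).
\end{equation}
For $u\le1$ we have $u^2/2\le f(u)+4\psi(u)$, so \eqref{eq:psi} gives $\frac{\rho^2}2\int S_0^2\le(1+4\chi)\Delta$. Also $g_0\to g$ and $\rho^2=O(\Delta)$. This proves the bound on $\hat H'$.

\emph{Fourth moments.} Fix $j\ge1$ and $k$, and let $m_l=\E[H_k^{[j]}\mid\cF_l]$ for $0\le l<k$. This martingale starts at zero. Given $\cF_{l-1}$, its $l$-th increment is PCN with some variance $q_l$. The $q_l$ are the successive decreases of the conditional variance, so $\sum_lq_l\le g_j$ on every path. By Doob's $L^2$ inequality,
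\[
\E|m_{k-1}|^4=\sum_l\E\big[4|m_{l-1}|^2q_l+2q_l^2\big]\le4g_j\,\E\max_l|m_l|^2+2g_j\,\E\sum_lq_l\le18g_j\,\E|m_{k-1}|^2 .
\]
The right side of \eqref{eq:second} is at most $a2^{j-1}g_j$. Since $|x_k|^4\le|x_k|^2$, Cauchy--Schwarz gives
\begin{equation}\label{eq:layer}
\frac1n\sum_k\E|x_k\hat H_k^{[j]}|^2\le\big(a\cdot18g_j\cdot a2^{j-1}g_j\big)^{1/2}=3a\,2^{j/2}g_j .
\end{equation}

\emph{Summing over $j$.} Let $\bar\chi=\sup_{0<u\le\rho}\chi(u)$. It tends to zero, so we may assume $\bar\chi\le1/4$. Put $\rho_j=2^{1-j}\rho$. We have $\rho_jS>1$ wherever $S_j>0$. Hence \eqref{eq:psi} and \eqref{eq:slow} give
\[
\rho_jg_j\le12\chi(\rho_j)\Delta(\rho_j)\le12\bar\chi\,(\rho_j/\rho)^{7/4}\Delta(\rho),
\]
that is, $\rho g_j\le12\bar\chi\,2^{-3(j-1)/4}\Delta(\rho)$. By \eqref{eq:layer} and Minkowski's inequality,
\[
\Big(\frac\rho n\sum_k\E|x_k\hat H''_k|^2\Big)^{1/2}\le6\sqrt{a\bar\chi\Delta}\,\sum_{j\ge1}2^{j/4-3(j-1)/8}.
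\]
The series converges, which proves the bound on $\hat H''$. \done

\begin{thebibliography}{99}
\bibitem{SWHL} V. Sethuraman, L. Wang, B. Hajek, and A. Lapidoth, ``Low SNR capacity of noncoherent fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009; arXiv:0712.2872.
\bibitem{SH06} V. Sethuraman and B. Hajek, ``Low SNR capacity of fading channels with peak and average power constraints,'' arXiv:cs/0604049, 2006.
\bibitem{LW06} A. Lapidoth and L. Wang, ``On the low SNR capacity of peak-limited non-coherent fading channels with memory,'' arXiv:cs/0604031, 2006.
\bibitem{SH05} V. Sethuraman and B. Hajek, ``Capacity per unit energy of fading channels with a peak constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{Verdu} S. Verd\'u, ``On channel capacity per unit cost,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, 1990.
\bibitem{SHN} V. Sethuraman, B. Hajek, and K. Narayanan, ``Capacity bounds for noncoherent fading channels with a peak constraint,'' in \emph{Proc. IEEE ISIT}, 2005.
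\bibitem{ZL} W. Zhang and J. N. Laneman, ``How good is PSK for peak-limited fading channels in the low-SNR regime?'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{ZTM} L. Zheng, D. N. C. Tse, and M. M\'edard, ``Channel coherence in the low-SNR regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{DSBS} G. Durisi, U. G. Schuster, H. B\"olcskei, and S. Shamai, ``Noncoherent capacity of underspread fading channels,'' arXiv:0804.1748, 2008.
\bibitem{SDBP} U. G. Schuster, G. Durisi, H. B\"olcskei, and H. V. Poor, ``Capacity bounds for peak-constrained multiantenna wideband channels,'' arXiv:0801.1002, 2008.
\bibitem{BZ} S. Borade and L. Zheng, ``Wideband fading channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{AH} M. Agarwal and M. L. Honig, ``Wideband fading channel capacity with training and partial feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
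\bibitem{HRS} G. Hariharan, V. Raghavan, and A. M. Sayeed, ``Capacity of sparse wideband channels with partial channel feedback,'' arXiv:0801.3521, 2008.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. Cambridge Univ. Press, 2013.
\bibitem{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. Univ. of California Press, 1958.
\bibitem{PW} W. Pusz and S. L. Woronowicz, ``Functional calculus for sesquilinear forms and the purification map,'' \emph{Rep. Math. Phys.}, vol.~8, 1975.
\bibitem{PV} V. V. Prelov and S. Verd\'u, ``Second-order asymptotics of mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\end{thebibliography}

\end{document}
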